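# Global PID Control of Robot Arms via Finite Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear PID control is known to stabilize rigid robots semiglobally. Whether constant gains can make it global has remained open even for the planar two-link arm. We give an affirmative answer for every serial arm with two revolute joints, and for a class of arms with more joints that includes SCARA and mirror-symmetric anthropomorphic arms. The argument has two steps. We first choose a nonlinear, velocity-dependent damping law that separates the momentum equations of the arm. We then show that a linear PID controller realizes this law in finite (algebraic-integral) form, up to a bounded term, if its cross gains equal the mean inertial coupling over one turn of a joint. The result also holds with a filtered derivative, so velocities need not be measured, and it extends to tracking and to bounded disturbances. For pan-tilt units with arbitrary payload the cross gains vanish and three scalar gains suffice.

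## 1 Introduction

Set-point control of rigid robots is well understood when gravity is known. PD control with gravity compensation is globally stabilizing [15], also when only positions are measured [5]. When gravity or the load is unknown, one adds an integrator. Local stability of the resulting PID loop goes back to Arimoto and Miyazaki [3]. Semiglobal stability is known both with velocity measurements [1, 9] and without them [14]. In these results the guaranteed region of attraction is bounded and depends on the gains. The long-standing question is whether one fixed linear PID controller can work for all initial states.

The difficulty comes from the Coriolis and centrifugal forces. Lyapunov functions for PID loops contain a product of position and momentum. Its derivative contains a term of order $|q|\,|\dot q|^2$, which linear damping cannot dominate globally. The known global designs change the controller. They saturate or normalize the error in the integrator [2, 8, 16], or start the integrator only after a transient [11]. The global theory of linear PID control in [18] assumes bounded partial derivatives of the dynamics, which excludes forces quadratic in the velocity.

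The closest result is that of Zhao, Zhu and Guo [19]. They prove that PID control is global for manipulators with one degree of freedom. They also construct a system with several degrees of freedom that satisfies the usual structural assumptions and is not globally regulated by any scalar gains $(k_p,k_i,k_d)$. Those assumptions alone therefore cannot give a global theorem with scalar gains. This leaves the question for the standard multi-joint arms. We know of no global result for such an arm with configuration-dependent inertia, not even for the planar two-link arm.

Our approach comes from adaptive control. Tyukin, Prokhorov and van Leeuwen [17] proposed to design an algorithm first with inadmissible derivative-dependent terms, and then to realize it in *finite form*, as a function of the state plus an integral. They credit the algebraic-integral form itself to Fradkov; see also [4]. Such a realization generally requires solving a system of partial differential equations. They observed that one quadrature suffices when the troublesome derivative is that of a single scalar variable [17, Corollary 1].

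We apply this idea with "admissible" meaning "linear with constant gains". The damping law we would like to use contains a term $A(s)\dot s$, where $s$ is the elbow angle. Its finite form is a linear function of $s$ plus a bounded function. The linear part can be built into the PID gain matrices, and the bounded part does no harm at large amplitudes. This allows us to bound the momenta one after another and to show that every solution enters a set on which the classical Lyapunov argument applies.

The main result is Theorem 2. For the arms specified in Section 2 it gives a linear time-invariant PID controller that regulates globally to every set point, under unknown gravity and unknown constant loads, with or without velocity measurements.

Several ingredients are known. The coordinates obtained by integrating the inertial coupling appear in the normal forms of Olfati-Saber [13]. Removing the quadratic velocity term of a single joint by a change of variables is standard; for related uses in output feedback see [6, 10]. Our comparison lemma is an elementary small-gain argument in the spirit of [7], and our last Lyapunov function is of the type used in [9, 14]. What is new is the choice of gains and the global bound that it yields.

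Section 2 describes the arms and the controller. Section 3 states the results, Section 4 applies them to standard arms, and Section 5 discusses their limits. Auxiliary lemmas are proved in Appendix 1 and the main statements in Appendix 2.

## 2 Problem Formulation and Preliminary Results

Consider a fully actuated rigid robot

$$M(q)\ddot q+C(q,\dot q)\dot q+g(q)=\tau+d(t),\qquad q\in\mathbb R^n. \tag{1}$$

Here $\tau$ is the control and $d$ is a continuous disturbance. The matrix $C$ is formed from the Christoffel symbols of $M$. It is linear in its second argument, and $\dot M=C+C^T$. Joint angles are real numbers and are not reduced modulo $2\pi$.

The reference $q_d\in C^2$ and the disturbance satisfy

$$|\dot q_d(t)|\le L,\qquad |\ddot q_d(t)|\le L,\qquad |d(t)|\le L \tag{2}$$

for some constant $L$. Regulation is the case of constant $q_d$ and $d$. With $e=q-q_d$, the controller is

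$$\tau=-H\,(k_d\vartheta+k_pe+k_iz),\qquad \dot z=e,\qquad h\dot\vartheta=\dot e-\vartheta, \tag{3}$$

where $H$ is a constant symmetric positive definite matrix and $h\ge0$.

For $h=0$ we have $\vartheta=\dot e$, and (3) is the usual PID law. For $h>0$ the derivative is filtered. It is then computed from positions alone as $\vartheta=(e-e_f)/h$, where $h\dot e_f=e-e_f$.

**Assumption 1 (Bounded Coefficients).** *$M\in C^2$ and $g\in C^1$. The matrix $M$ is symmetric and satisfies $\underline m I\le M(q)\le\overline m I$ with $\underline m>0$. The first and second derivatives of $M$, the function $g$ and its first derivatives are bounded.*

This holds for every serial arm with revolute joints and positive definite inertia matrix, because $M$ and $g$ are then trigonometric polynomials.

The second assumption concerns the way in which the joints are coupled. The symbol $\oplus$ denotes concatenation of vectors.

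**Assumption 2 (Triangular Inertia).** *After reordering the joints, $q=x_1\oplus\cdots\oplus x_r\oplus s$ with $s$ scalar, and*

$$\dot q^TM(q)\dot q=\sum_{j=1}^r v_j^T\,M_j(x_{j+1},\dots,x_r,s)\,v_j+\mu(s)\dot s^2,\qquad v_j=\dot x_j+A_j(s)\dot s, \tag{4}$$

*where the vector functions $A_j$ are $2\pi$-periodic.*

The blocks $x_j$ may have any dimension. We call $s$ the *shape variable*. Neither the couplings $A_j$ nor the variations of the $M_j$ have to be small, and gravity may depend on all joints.

The $M_j$ are diagonal blocks of $M$, and $\mu$ is a Schur complement. Assumption 1 therefore bounds $M_j$, $M_j^{-1}$, the first derivatives of $M_j$, and also $A_j$, $\mu$ and $1/\mu$.

The matrix $H$ in (3) is determined by the mean couplings:

$$\bar A_j=\frac1{2\pi}\int_0^{2\pi}A_j(s)\,ds,\qquad Tq=(x_1+\bar A_1s)\oplus\cdots\oplus(x_r+\bar A_rs)\oplus s,\qquad H=T^TT. \tag{5}$$

We use the following notation. Subscripts $j$ and $s$ denote the blocks of a vector, and $\|f\|_a=\limsup_{t\to\infty}|f(t)|$. The letters $c$ and $D$ denote positive constants that may change from line to line. They depend only on $n$, $L$ and the bounds in Assumption 1, and never on the gains or the initial state. We take

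$$k_p=k_d=k,\qquad k_i=k\beta,\qquad \zeta=\beta z,\qquad y=e+\zeta .$$

**Proposition 1 (Momentum Equations).** *Let Assumptions 1 and 2 hold and let $H$ be given by (5). In the coordinates $Tq$ the closed loop again has the form (1), (3), (4), now with $H=I$ and $\bar A_j=0$. In these coordinates put*

$$p_j=M_jv_j,\qquad p_s=\sqrt\mu\,\dot s,\qquad G(s)=(-A_1)\oplus\cdots\oplus(-A_r)\oplus1 .$$

*Then $\tau=-k(\vartheta+y)$, $\dot\zeta=\beta(y-\zeta)$, and*

$$\dot p_j=\tau_j+f_j,\qquad |f_j|\le D\Big(1+\sum_{i<j}|p_i|^2\Big), \tag{6}$$

$$\sqrt\mu\,\dot p_s=G^T\tau+f_s,\qquad |f_s|\le D\Big(1+\sum_{j=1}^r|p_j|^2\Big). \tag{7}$$

We call $Tq$ the *normalized coordinates*. Both $T$ and $T^{-1}$ have norm at most $D$, so estimates carry over between the two coordinate systems.

In (6) and (7) the quadratic terms in each equation involve only earlier momenta. The system is nevertheless not a cascade. The derivative action in $\tau_j$ depends on $\dot x_j=v_j-A_j(s)\dot s$, so fast motion of $s$ feeds $p_j$, and $|p_j|^2$ acts back on $s$. The next section deals with this loop.

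## 3 PID Control in Finite Form

We first show that (3) realizes a decoupling law up to a bounded term, and deduce that all solutions enter a common set. We then state the convergence theorem and its corollaries.

### 3.1 Realization of the Decoupling Law

Suppose that the derivative action in block $j$ could use $v_j=\dot x_j+A_j(s)\dot s$. Since $v_j=M_j^{-1}p_j$, the velocity $\dot s$ would disappear from the equation for $p_j$. This law is nonlinear and hence not admissible.

A linear controller can use $\dot x_j+B\dot s$ with a constant vector $B$. The difference between the two expressions is the time derivative of $\int_0^s(A_j-B)$. This integral is bounded in $s$ exactly when $B=\bar A_j$, which explains (5).

In normalized coordinates, therefore, the function

$$\Psi_j(s)=\int_0^sA_j(\varsigma)\,d\varsigma$$

satisfies $|\Psi_j|\le D$. We move it into the algebraic part of the variables, together with the contribution of the filter.

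**Proposition 2 (Finite Form).** *Work in normalized coordinates, fix $j$, and omit the block subscript. Put $a=M_j^{-1}$ and*

$$u=h\vartheta+\Psi,\qquad \xi=\frac pk-u,\qquad w=y+\xi+\Psi . \tag{8}$$

*Along the solutions of the closed loop,*

$$\begin{aligned}
h\dot u&=-u+\Psi+hk\,a(\xi+u)-h\dot q_d,\\
\dot w&=-w+\xi+\Psi+\beta(y-\zeta)+f/k,\\
\dot\xi&=-k\,a(\xi+u)-y+\dot q_d+f/k .
\end{aligned} \tag{9}$$

The velocity $\dot s$ does not occur in (9). The shape variable enters only through the bounded function $\Psi$, the matrix $a$ and the term $f$, and the bound on $f$ involves only earlier blocks. None of these quantities will be differentiated. Each block can thus be estimated before anything is known about the speed of $s$.

**Theorem 1 (Absorbing Set).** *Let Assumptions 1 and 2 hold and let $H$ be given by (5). There are positive constants $\beta_1$, $k_1$ and $R$, depending only on $n$, $L$ and the bounds in Assumption 1, with the following property. If $0<\beta\le\beta_1$, $k\ge k_1$ and $0\le h\le k^{-2}$, then every solution of (1), (3) exists on $[0,\infty)$, the signals $e,\dot e,z,\vartheta$ are bounded, and in normalized coordinates*

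$$\|y\|_a\le Rk,\qquad \|\vartheta\|_a\le Rk^{3/2}. \tag{10}$$

The set described by (10) grows with the gain. This is acceptable because the classical Lyapunov estimate holds on a set of the form $|y|\le\mathrm{const}\cdot k$, and the constant can be made as large as we wish by decreasing $\beta$. It is therefore essential that $R$ does not depend on $\beta$.

### 3.2 Global Regulation and Tracking

Let

$$\rho(t)=d(t)-M(q_d)\ddot q_d-C(q_d,\dot q_d)\dot q_d-g(q_d)$$

be the net torque that the feedback has to cancel along the reference. In the regulation problem $\rho$ is constant.

**Theorem 2 (Global PID Control).** *Let Assumptions 1 and 2 hold and let $H$ be given by (5). There are positive constants $\beta_0$ and $\kappa$, depending only on $n$, $L$ and the bounds in Assumption 1, with the following property. If*

$$k_p=k_d=k,\qquad \kappa\le k_i\le\beta_0k,\qquad 0\le h\le k^{-2}, \tag{11}$$

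*then for every initial state of the arm and of the controller:*

*P1) the solution exists on $[0,\infty)$, and $e,\dot e,z,\vartheta$ are bounded;*

*P2) for every constant vector $\rho_0$ with $|\rho_0|\le\sup_t|\rho(t)|$,*

$$\|e\|_a\le\frac{D}{k_i}\,\|\rho-\rho_0\|_a;$$

*P3) if $\rho\equiv\rho_0$, the equilibrium $e=\dot e=\vartheta=0$, $k_iHz=\rho_0$ is Lyapunov stable, and the solution converges to it as $O(\exp(-c\,k_it/k))$.*

*In particular, one controller makes the closed loop globally asymptotically stable for every set point and every constant disturbance with $|d|\le L$.*

In P3) the rate is independent of the initial state, while the constant in front of the exponential depends on it. Property P3) also gives global asymptotic tracking if the usual feedforward torque is added to (3). That torque is bounded, so it can be counted as part of $d$, and it makes $\rho$ constant. Without feedforward, P2) gives a global ultimate tracking error of order $1/k_i$.

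**Remark 1.** The equality $k_p=k_d$ only fixes the unit of time. Rescaling time gives the same theorem for any prescribed ratio $k_p/k_d>0$, with constants that depend on the ratio.

Assumption 2 can often be checked by inspection.

**Corollary 1 (One Shape Variable).** *Let Assumption 1 hold, and let $M$ depend on only one joint variable, with period $2\pi$. Then Theorem 2 applies. In particular, every serial arm with two revolute joints is globally regulated by a linear PID controller, whatever the directions of its axes and its mass distribution.*

**Corollary 2 (Scalar Gains).** *If all $\bar A_j$ vanish, Theorem 2 holds with $H=I$, and the gains depend only on bounds for the model. This is the case for every two-joint revolute arm whose axes intersect at a right angle.*

The next corollary concerns arms whose inertia depends on several joints. By an *anthropomorphic arm* we mean a waist joint followed by a shoulder and an elbow whose axes are normal to a plane $\Pi$. This plane contains the waist axis and turns with the waist.

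**Corollary 3 (Anthropomorphic Arms).** *Let Assumption 1 hold. Theorem 2 applies to every anthropomorphic arm whose upper arm and forearm have mass distributions symmetric with respect to $\Pi$.*

*It also applies to the five-joint arm obtained by adding a wrist pitch joint with axis normal to $\Pi$ and a roll joint with axis in $\Pi$, provided that:*

- *the pitch link is symmetric with respect to $\Pi$;*
- *the tool is rotationally symmetric about the roll axis;*
- *the common center of mass of the pitch link and the tool lies on the pitch axis.*

## 4 Examples

**The planar two-link arm.** Let $x$ be the shoulder angle and $s$ the elbow angle. The inertia matrix has the form

$$M(s)=\begin{pmatrix}\theta_1+2\theta_2\cos s&\theta_3+\theta_2\cos s\\ \theta_3+\theta_2\cos s&\theta_4\end{pmatrix}.$$

Here $A=M_{12}/M_{11}=\tfrac12+(\theta_3-\theta_1/2)/M_{11}$. The mean of $1/M_{11}$ is $(\theta_1^2-4\theta_2^2)^{-1/2}$. Hence

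$$\bar A=\frac12+\frac{2\theta_3-\theta_1}{2\sqrt{\theta_1^2-4\theta_2^2}},\qquad H=\begin{pmatrix}1&\bar A\\ \bar A&1+\bar A^2\end{pmatrix}. \tag{12}$$

For two unit links with unit masses at their ends, $(\theta_1,\theta_2,\theta_3,\theta_4)=(3,1,1,1)$ and $\bar A=(5-\sqrt5)/10$. The controller

$$\tau=-H\Big(k\dot e+ke+k_i\int e\,dt\Big),\qquad \kappa\le k_i\le\beta_0k,$$

is globally asymptotically stabilizing, in a horizontal or in a vertical plane.

**The pan-tilt unit.** The two axes intersect at a right angle. Corollary 2 applies to any rigid payload, balanced or not. One scalar triple $(k_p,k_i,k_d)$ is global for all payloads that satisfy common bounds in Assumption 1. This extends the positive conclusion of [19] to two-joint arms with nonzero Coriolis and centrifugal coupling.

**The SCARA arm.** There are two revolute joints with vertical axes, a vertical prismatic joint and a roll joint. If the center of mass of the tool lies on the roll axis, then $M$ depends only on the elbow angle and $g$ is constant. Corollary 1 applies with one block of dimension three.

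**The three-joint anthropomorphic arm.** Take $x_1$ to be the waist angle, $x_2$ the shoulder angle and $s$ the elbow angle. The waist inertia $M_1(x_2,s)$ depends on both other joints, and $A_1=0$. The matrix $H$ is block diagonal. It has a 1 for the waist and the matrix (12) for the shoulder and elbow.

## 5 Conclusions

Linear PID control with constant gains is globally stabilizing for all two-joint revolute serial arms, and more generally for all arms with triangular inertia. No saturation, switching, gravity compensation or velocity measurement is needed. Apart from bounds, the only model data in the controller are the mean couplings $\bar A_j$. They are the coefficients for which a linear law realizes the decoupling law in finite form with a bounded remainder.

The result has limits. The global statement uses the exact values of the $\bar A_j$. We do not claim that it survives an error in these values, or that diagonal gains suffice when they are nonzero. Unknown viscous friction is not covered. Neither are arms outside Assumption 2, such as general six-joint arms. Finally, conditions (11) are sufficient, and we have not optimized their constants.

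## Appendix 1

This appendix contains four estimates. Lemmas 2–4 are stated in normalized coordinates, for a solution defined on $[0,\infty)$. Throughout, $k\ge1$, $0<\beta\le1$ and $0\le h\le k^{-2}$, so that $hk\le1/k$. Thresholds implied by the words "small" and "large" depend only on the same data as $c$ and $D$.

When $h=0$, the filter equations are read as algebraic identities, and all formulas below remain valid.

**Lemma 1 (Comparison).** *Let $U_1,\dots,U_N$ be nonnegative, locally absolutely continuous functions on $[0,\infty)$ such that, almost everywhere,*

$$\gamma_i\dot U_i\le-U_i+\sum_{l}\Gamma_{il}U_l+b(t).$$

*Here $\gamma_i\ge0$, the function $b\ge0$ is continuous and bounded, and $\Gamma$ is a constant nonnegative matrix with spectral radius less than one. Then all $U_i$ are bounded, and*

$$\max_i\|U_i\|_a\le\|(I-\Gamma)^{-1}\|_\infty\,\|b\|_a .$$

*Proof.* Let $\bar U_i(t)=\max_{[0,t]}U_i$. Variation of constants, or the inequality itself when $\gamma_i=0$, gives componentwise

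$$\bar U(t)\le U(0)+\Gamma\bar U(t)+(\sup b)\mathbf 1 .$$

The matrix $(I-\Gamma)^{-1}=\sum_{l\ge0}\Gamma^l$ is nonnegative, so $\bar U$ is bounded. Taking upper limits in the same formula gives $\|U_i\|_a\le\sum_l\Gamma_{il}\|U_l\|_a+\|b\|_a$. Multiplication by $(I-\Gamma)^{-1}$ finishes the proof. ∎

We apply Lemma 1 to matrices $\Gamma$ that depend continuously on $(\beta,1/k)$ and are strictly lower triangular at $(0,0)$. For small $\beta$ and large $k$ the hypothesis then holds, and $\|(I-\Gamma)^{-1}\|_\infty\le D$.

**Lemma 2 (One Block).** *Let $\beta$ be small and $k$ large. If $f_j$ is bounded, then $p_j$, $y_j$ and $\zeta_j$ are bounded, and*

$$\|p_j\|_a+\|y_j\|_a\le D\Big(k+\frac{\|f_j\|_a}{k}\Big).$$

*Proof.* Omit the subscript and use the variables (8). Put

$$U_1=|u|,\qquad U_2=|w|/k,\qquad U_3=|\xi|,\qquad U_4=|\zeta|/k,\qquad b=D\big(1+|f|/k^2\big).$$

Since $y=w-\xi-\Psi$, we have $|y|/k\le U_2+(U_3+D)/k$. The matrix $a$ is symmetric and satisfies $cI\le a\le DI$. Equations (9) and $\dot\zeta=\beta(y-\zeta)$ give, almost everywhere,

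$$\begin{aligned}
h\,\dot U_1&\le-U_1+Dk^{-1}(U_1+U_3)+b,\\
\dot U_2&\le-U_2+D(\beta+k^{-1})(U_2+U_3+U_4)+b,\\
(ck)^{-1}\dot U_3&\le-U_3+D(U_1+U_2+k^{-1}U_3)+b,\\
\beta^{-1}\dot U_4&\le-U_4+U_2+k^{-1}U_3+b .
\end{aligned}$$

The third line follows from

$$\frac{d}{dt}|\xi|\le-ck|\xi|+Dk|u|+|y|+|\dot q_d|+|f|/k$$

on division by $ck$.

The coupling matrix of these four inequalities is strictly lower triangular at $\beta=1/k=0$. By Lemma 1 all $U_i$ are bounded, and $\|U_i\|_a\le D(1+\|f\|_a/k^2)$. The claim follows from $|p|\le k(U_1+U_3)$ and the bound on $|y|/k$. ∎

**Lemma 3 (Shape Variable).** *Let $\beta$ be small and $k$ large. Suppose that, for all $j\le r$, the signals $p_j$ and $y_j$ are bounded and $\|p_j\|_a+\|y_j\|_a\le Dk$. Then $p_s$, $y_s$ and $\zeta_s$ are bounded, and*

$$\|y_s\|_a\le Dk,\qquad \|p_s\|_a\le Dk^{3/2}.$$

*Proof.* Put $\sigma=\mu^{-1/2}$, so that $c\le\sigma\le D$ and $\dot s=\sigma p_s$. Write

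$$\dot e=G\dot s+\nu,\qquad \nu=(v_1\oplus\cdots\oplus v_r\oplus0)-\dot q_d .$$

The signal $\nu$ is bounded and $\|\nu\|_a\le Dk$.

Split the filter output as $\vartheta=\eta+\vartheta^0$, where

$$h\dot\eta=-\eta+G\dot s,\qquad h\dot\vartheta^0=-\vartheta^0+\nu,$$

and $\vartheta^0(0)=0$ if $h>0$. Then $\vartheta^0$ is bounded and $\|\vartheta^0\|_a\le Dk$.

By (7),

$$\dot p_s=-k\sigma(G^T\eta+y_s)+kb_1,\qquad \dot y_s=\sigma p_s+b_2,$$

where

$$b_1=\sigma\Big(\frac{f_s}{k}-G^T\vartheta^0+\sum_jA_j^Ty_j\Big),\qquad b_2=\beta(y_s-\zeta_s)-\dot q_{d,s}.$$

Since $f_s$ is bounded and $\|f_s\|_a\le Dk^2$, the signal $b_1$ is bounded and $\|b_1\|_a\le Dk$.

For a constant $0<\delta\le1/4$ let

$$V=\frac{p_s^2}{2k}+\frac{y_s^2}{2}+\frac h2|\eta|^2+\frac\delta k\,p_sy_s-\delta h\,p_s\eta_s,\qquad X=(p_s,y_s,\eta).$$

Because $k\ge1$ and $hk\le1$,

$$\tfrac14\big(p_s^2/k+y_s^2+h|\eta|^2\big)\le V\le D|X|^2. \tag{13}$$

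The last component of $G$ is 1, so $h\dot\eta_s=-\eta_s+\sigma p_s$. The derivatives of the first three terms of $V$ add up to $-|\eta|^2+p_sb_1+y_sb_2$. Differentiating the two cross terms as well, we obtain

$$\begin{aligned}
\dot V={}&-|\eta|^2-\delta\sigma(y_s^2+p_s^2)-\delta\sigma y_sG^T\eta+\delta p_s\eta_s\\
&+\frac\delta k\,\sigma p_s^2+\delta hk\,\sigma\eta_s(G^T\eta+y_s)\\
&+b_1(p_s+\delta y_s-\delta hk\,\eta_s)+b_2(y_s+\delta p_s/k).
\end{aligned}$$

By Young's inequality the first line is at most

$$-(1-D\delta)|\eta|^2-\tfrac12\delta\sigma(y_s^2+p_s^2).$$

Fix $\delta$ so small that this is at most $-c|X|^2$. The second line is at most $D|X|^2/k$, and the third is at most $D|X|(|b_1|+|b_2|)$. For large $k$, using (13), we conclude that

$$\dot V\le-cV+D\beta^2(V+\zeta_s^2)+D(1+b_1^2).$$

Moreover,

$$\beta^{-1}\frac{d}{dt}\zeta_s^2=2\zeta_s(y_s-\zeta_s)\le-\zeta_s^2+y_s^2\le-\zeta_s^2+4V.$$

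Apply Lemma 1 to the pair $(V,\zeta_s^2)$. For small $\beta$ both functions are bounded, and $\|V\|_a\le Dk^2$. The lower bound in (13) gives the claim. ∎

The last lemma is the classical semiglobal estimate, with its dependence on the gains made explicit. It does not use Assumption 2. Given a constant vector $\rho_0$, put

$$\tilde\rho=\rho-\rho_0,\qquad \tilde\zeta=\zeta-\rho_0/k,\qquad \tilde y=e+\tilde\zeta,\qquad Y=(\dot e,\tilde y,\tilde\zeta,\vartheta).$$

**Lemma 4 (Decay on a Set of Size $k$).** *Let $R>0$ be fixed, and allow all constants to depend on $R$. There are $\beta_2,\kappa>0$ such that, if $\beta\le\beta_2$ and $k\beta\ge\kappa$, there is a function $W$ of the state and time with*

$$c\big(|\dot e|^2/k+|\tilde y|^2+|\tilde\zeta|^2+h|\vartheta|^2\big)\le W\le D|Y|^2. \tag{14}$$

*Whenever $|\tilde y|\le2Rk$ and $|\vartheta|\le2Rk^{3/2}$, this function satisfies*

$$\dot W\le-c\beta W+\frac{D|\tilde\rho|^2}{\beta k^2}. \tag{15}$$

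*Proof.* The error equation is

$$M(q)\ddot e+C(q,\dot q)\dot e=-k(\vartheta+\tilde y)+\tilde\rho+\Delta,$$

where

$$\Delta=[M(q_d)-M(q)]\ddot q_d+[C(q_d,\dot q_d)-C(q,\dot q)]\dot q_d+g(q_d)-g(q).$$

Assumption 1 and (2) give $|\Delta|\le D(|e|+|\dot e|)\le D|Y|$. We also have

$$\dot{\tilde\zeta}=\beta(\tilde y-\tilde\zeta),\qquad \dot{\tilde y}=\dot e+\dot{\tilde\zeta}.$$

Put $m=M(q)\dot e$. Since $\dot M=C+C^T$,

$$\dot m=-k(\vartheta+\tilde y)+C(q,\dot q)^T\dot e+\tilde\rho+\Delta .$$

Choose $D_1>0$ with $|C(q,v)|\le D_1|v|$ for all $q$ and $v$. Set

$$\lambda=\frac1{\overline m},\qquad c_1=\frac{\underline m}{2\overline m},\qquad \varepsilon=\min\Big\{\frac12,\ \frac{c_1}{8RD_1}\Big\},\qquad \beta_2=\min\Big\{\frac\varepsilon4,\ \frac{c_1}2\Big\},$$

and define

$$W=\frac1{2k}\dot e^TM\dot e+\frac12\big(|\tilde y|^2+|\tilde\zeta|^2+h|\vartheta|^2\big)+\frac\varepsilon k\,m^T\tilde y-\lambda h\,m^T\vartheta .$$

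For large $k$ the bounds (14) hold, because $hk\le1/k$. Since $k\ge\kappa/\beta_2$, we can make $k$ as large as needed by the choice of $\kappa$.

The derivatives of the first two terms of $W$ add up to

$$-|\vartheta|^2+\beta\big(|\tilde y|^2-|\tilde\zeta|^2\big)+\frac1k\,\dot e^T(\tilde\rho+\Delta).$$

Add the derivatives of the cross terms, and use $C(q,\dot q)=C(q,\dot e)+C(q,\dot q_d)$. This gives

$$\begin{aligned}
\dot W={}&-|\vartheta|^2+\lambda m^T\vartheta-\lambda\dot e^TM\dot e\\
&-\varepsilon\tilde y^T(\vartheta+\tilde y)+\beta\big(|\tilde y|^2-|\tilde\zeta|^2\big)\\
&+\Big(\frac\varepsilon k\tilde y-\lambda h\vartheta\Big)^TC(q,\dot e)^T\dot e+\mathcal E,
\end{aligned} \tag{16}$$

where

$$\mathcal E=\frac1k\dot e^T(\tilde\rho+\Delta)+\Big(\frac\varepsilon k\tilde y-\lambda h\vartheta\Big)^T\big(C(q,\dot q_d)^T\dot e+\tilde\rho+\Delta\big)+\frac\varepsilon k\,m^T\dot{\tilde y}+\lambda hk\,\vartheta^T(\vartheta+\tilde y).$$

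Every term of $\mathcal E$ carries a factor at most $D/k$, so $|\mathcal E|\le(D/k)\,|Y|\,(|Y|+|\tilde\rho|)$.

We now estimate the three lines of (16).

- Since $|m|^2\le\overline m\,\dot e^TM\dot e$, the first line is at most $-\tfrac12|\vartheta|^2-c_1|\dot e|^2$.
- Since $\varepsilon\le1/2$ and $\beta\le\varepsilon/4$, the second line is at most $\tfrac14|\vartheta|^2-\tfrac\varepsilon4|\tilde y|^2-\beta|\tilde\zeta|^2$.
- On the set in the statement, the cubic term in the third line is at most $2RD_1(\varepsilon+\lambda k^{-1/2})|\dot e|^2$. For large $k$ this is at most $\tfrac12c_1|\dot e|^2$.

On that set we therefore have

$$\dot W\le-\beta|Y|^2+\frac Dk|Y|^2+\frac Dk|Y||\tilde\rho| .$$

Choose $\kappa$ so large that $D/k\le\beta/4$ whenever $k\beta\ge\kappa$. Young's inequality and the upper bound in (14) then give (15). ∎

## Appendix 2

*Proof of Proposition 1.* Under the change of coordinates $q\mapsto Tq$, generalized forces are multiplied by $T^{-T}$. By (3) and (5),

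$$T^{-T}\tau=-k\,(T\vartheta+Te+\beta Tz).$$

This is (3) with $H=I$ in the new variables.

In (4) the couplings become $A_j-\bar A_j$. Each $M_j$ still depends only on the later blocks and on $s$. Assumption 1 and (2) are preserved, with new bounds controlled by the old ones.

Equation (1) is the Lagrange equation for the kinetic energy $E=\tfrac12\dot q^TM\dot q$ with external force $\tau+d-g$. By (4), $\partial E/\partial\dot x_j=p_j$. Only the matrices $M_i$ with $i<j$ depend on $x_j$. Hence $\dot p_j=\tau_j+f_j$, where

$$f_j=d_j-g_j+\frac{\partial E}{\partial x_j},\qquad \Big|\frac{\partial E}{\partial x_j}\Big|\le D\sum_{i<j}|v_i|^2 .$$

This proves (6).

For the shape variable,

$$\frac{\partial E}{\partial\dot s}=\mu\dot s+\sum_jA_j^Tp_j,\qquad
\frac{\partial E}{\partial s}=\frac12\mu'\dot s^2+\sum_jp_j^TA_j'\,\dot s+\frac12\sum_jv_j^T\frac{\partial M_j}{\partial s}v_j .$$

The terms containing $A_j'$ cancel in the Lagrange equation, which becomes

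$$\mu\ddot s+\frac12\mu'\dot s^2=\tau_s+d_s-g_s-\sum_jA_j^T\dot p_j+\frac12\sum_jv_j^T\frac{\partial M_j}{\partial s}v_j .$$

The left side equals $\sqrt\mu\,\dot p_s$. Substituting (6) on the right gives (7). ∎

*Proof of Proposition 2.* In block $j$ we have $\dot e=ap-\dot\Psi-\dot q_d$ and $h\dot\vartheta=\dot e-\vartheta$. Therefore

$$\dot u=ap-\dot q_d-\vartheta .$$

Multiply by $h$ and substitute $h\vartheta=u-\Psi$ and $p=k(\xi+u)$. This gives the first equation of (9).

By (6), $\dot p/k=-\vartheta-y+f/k$. Subtracting $\dot u$ gives the third equation.

Finally, $w=y+p/k-h\vartheta$, so

$$\dot w=(\dot e+\dot\zeta)+(-\vartheta-y+f/k)-(\dot e-\vartheta)=-y+\beta(y-\zeta)+f/k .$$

Since $y=w-\xi-\Psi$, this is the second equation. ∎

*Proof of Theorem 1.* Work in normalized coordinates. We have $\dot E=\dot q^T(\tau+d-g)$, and the controller is linear. Hence the function

$$Z=E+|e|^2+|z|^2+h|\vartheta|^2$$

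satisfies $\dot Z\le K(1+Z)$ with a constant $K$ that depends on the gains. All solutions therefore exist on $[0,\infty)$.

Take $\beta$ small and $k$ large enough for Lemmas 2 and 3. We show by induction on $j$ that $p_j$, $y_j$ and $\zeta_j$ are bounded and that

$$\|p_j\|_a+\|y_j\|_a\le Dk .$$

Suppose this holds for all $i<j$; for $j=1$ nothing is assumed. By (6), $f_j$ is bounded and $\|f_j\|_a\le Dk^2$. Lemma 2 then gives the statement for $j$. There are fewer than $n$ steps, so the constants remain independent of the gains.

Lemma 3 now shows that $p_s$, $y_s$ and $\zeta_s$ are bounded, with $\|y_s\|_a\le Dk$ and $\|\dot s\|_a\le Dk^{3/2}$. Thus $e=y-\zeta$, $z=\zeta/\beta$ and $\dot e$ are bounded, and $\|\dot e\|_a\le Dk^{3/2}$. The filter equation shows that $\vartheta$ is bounded and $\|\vartheta\|_a\le\|\dot e\|_a$. This proves (10). ∎

*Proof of Theorem 2.* Take $\beta_1$, $k_1$ and $R$ from Theorem 1. Since $R$ does not depend on the gains, we may apply Lemma 4 with this $R$ to obtain $\beta_2$ and $\kappa$. Put $\beta_0=\min\{\beta_1,\beta_2\}$, and increase $\kappa$ so that $\kappa/\beta_0\ge k_1$. Under (11), both Theorem 1 and Lemma 4 apply. Theorem 1 gives P1).

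We have $|\rho_0|\le\sup|\rho|\le D$. After a further increase of $\kappa$ we may assume that $|\rho_0|/k\le Rk/2$ in normalized coordinates. By (10), every solution then has a time $t_1$ such that

$$|\tilde y(t)|\le2Rk,\qquad |\vartheta(t)|\le2Rk^{3/2}\qquad\text{for all }t\ge t_1 .$$

Inequality (15) holds on $[t_1,\infty)$, and so

$$\|W\|_a\le\frac{D\,\|\tilde\rho\|_a^2}{(\beta k)^2}.$$

Since $e=\tilde y-\tilde\zeta$, the lower bound in (14) gives P2).

If $\tilde\rho\equiv0$, then $W(t)\le W(t_1)\exp(-c\beta(t-t_1))$ for $t\ge t_1$. By (14), the state converges to the equilibrium at the rate stated in P3). Here we use $\vartheta=\dot e$ when $h=0$.

The set on which (15) holds contains a neighborhood of the equilibrium. By (14), it contains a sublevel set of $W$, uniformly in time. Hence the equilibrium is Lyapunov stable. In the original coordinates it is given by $k_iHz=\rho_0$. ∎

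*Proof of Corollary 1.* Let $s$ be the variable on which $M$ depends, and write $q=x\oplus s$. Completing the square gives (4) with $r=1$ and

$$M_1=M_{xx},\qquad A_1=M_{xx}^{-1}M_{xs},\qquad \mu=M_{ss}-M_{sx}M_{xx}^{-1}M_{xs}.$$

The kinetic energy of a serial arm is unchanged when the whole arm is rotated about its first axis. For two revolute joints, $M$ is therefore a periodic function of the second angle alone. ∎

*Proof of Corollary 2.* If all $\bar A_j$ vanish, then $T=H=I$. The constants in Theorem 2 depend only on $n$, $L$ and the bounds in Assumption 1.

Now let the two axes intersect at a right angle. The second link rotates about the fixed point of intersection. Let $J$ be its inertia tensor about that point. In the frame of this link its angular velocity is $\dot x\,n_1(s)+\dot s\,n_2$, where $n_2$ is constant and $n_1(s+\pi)=-n_1(s)$. Hence

$$A(s)=\frac{n_1^TJn_2}{J_1+n_1^TJn_1},$$

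where $J_1$ is the moment of inertia of the first link. It follows that $A(s+\pi)=-A(s)$, so $\bar A=0$. ∎

*Proof of Corollary 3.* Let $s$ be the elbow angle. Let $x_1$ consist of the waist angle and, if present, the roll angle. Let $x_2$ consist of the shoulder angle and, if present, the wrist pitch angle.

In every configuration, the mass carried by the shoulder is distributed symmetrically with respect to $\Pi$. The velocity field produced by $(\dot x_2,\dot s)$ is invariant under reflection in $\Pi$, since the corresponding axes are normal to $\Pi$. The velocity field produced by $\dot x_1$ changes sign under this reflection, since the corresponding axes lie in $\Pi$. The two fields are therefore orthogonal with respect to the mass distribution. The waist link contributes only to the $\dot x_1$ part. Thus

$$\dot q^TM\dot q=\dot x_1^TM_1\dot x_1+2E_\Pi,$$

where $E_\Pi$ is the kinetic energy of the planar chain with coordinates $(x_2,s)$.

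Neither term depends on the waist angle. By the rotational symmetry of the tool, neither depends on the roll angle. Hence $M_1=M_1(x_2,s)$.

The inertia matrix of a planar chain does not depend on its first angle. It depends on its last angle only through terms proportional to the offset of the last center of mass from the last axis [12, Chapter 4]. For the five-joint arm this offset is zero by hypothesis. In both cases, then, the coefficients of $E_\Pi$ depend only on $s$.

Completing the square in $E_\Pi$, as in the proof of Corollary 1, gives (4) with $r=2$ and $A_1=0$. ∎
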